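\documentclass[prd,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ks}{\slashed{k}}
\newcommand{\Ks}{\slashed{K}}
\newcommand{\Kb}{\slashed{\bar K}}
\newcommand{\Qs}{\slashed{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bep}{\boldsymbol{\epsilon}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\red}[1]{\lfloor #1\rfloor}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Nucleon structure in the final state radiative corrections to
$e^+e^-\to\bar NN(\gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The virtual and real $O(\alpha)$ final state corrections to nucleon pair
production are calculated in the nucleon pole approximation, with Dirac and
Pauli form factors at every photon vertex. The virtual correction is
ultraviolet finite. For arbitrary form factors and at any energy it is reduced
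to a single integral over space-like form factors with elementary kernels.
The hard photon spectrum is given in closed form. The constant which
accompanies the Coulomb singularity at threshold obeys a sum rule with positive
weights. For dipole form factors and small $F_2/G_M$ at threshold it amounts to
$-4.3\%$ of the Born cross section for $\bar pp$, compared with $-0.9\%$ for a
point-like proton and with the $1\%$ accuracy previously assigned to the
modelling. Inelastic intermediate states and strong rescattering are not
included.
\end{abstract}

\maketitle

\section{Introduction}

Time-like nucleon form factors are measured in $e^+e^-\to\bar NN$, in the
inverse reaction and through the radiative return $e^+e^-\to\bar NN\gamma$.
Photon exchange and emission in the final state have to be removed before the
results are combined with space-like data, or before proton and neutron are
compared. The experiments use for this purpose the Coulomb factor of point
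charges \cite{BaBar,BES}. Czy\.z, K\"uhn and Tracz \cite{CKT} added real
emission from a point-like Dirac particle and implemented this model of final
state radiation (FSR) in the generator PHOKHARA. Since a Pauli coupling is not
renormalisable, they left the finite virtual terms uncalculated, and they
estimated the accuracy of the model at one percent. In the calculations for
$\bar pp\to e^+e^-$ the proton in the vertex loop is point-like as well
\cite{Ahmadov,Ong}.

For mesons the theory is more advanced. Form factors were inserted into the
photon loops for $e^+e^-\to\pi^+\pi^-$ \cite{pions}, and recently for the
radiative return and for kaon pairs \cite{mesons}. For the nucleon the
corresponding vertex correction is known at space-like momentum transfer.
Maximon and Tjon \cite{MT} obtained it analytically for $F_1$ and $F_2$ of a
common monopole or dipole shape. For general form factors Kaiser \cite{Kaiser}
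evaluated it at zero momentum transfer, and Kaiser, Lin and Mei{\ss}ner
\cite{KLM} treated it numerically as a double integral. We are not aware of a
calculation above the $\bar NN$ threshold. That the size of a hadron reduces the
Coulomb enhancement is known from non-relativistic studies of $B\bar B$
production \cite{Lepage}.

Here we derive the complete $O(\alpha)$ FSR correction in the model of
\cite{MT,Kaiser,KLM}. The virtual terms missing in \cite{CKT} are obtained in
Section~\ref{sec2}, separately for $G_E$ and $G_M$. In Section~\ref{sec3} we add
real emission, including the anomalous magnetic moment, and derive the
threshold sum rule. Tree amplitudes of this type have been evaluated before
\cite{Ong,Gau}; the aim of that part is a compact formula for the spectrum. The
results hold for protons and neutrons. No new fit of the form factors is
attempted.

\section{\label{sec2}Nucleon form factors in the virtual corrections}

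We set the nucleon mass to one. A photon with incoming momentum $q$ couples
through
\begin{equation}
\Gamma^\mu(q)=F_1(q^2)\gamma^\mu-\tfrac14F_2(q^2)[\gamma^\mu,\slashed q],
\qquad F_1(0)=Z,\quad F_2(0)=\kappa ,
\label{vertex}
\end{equation}
with $Z=1$ for the proton and $Z=0$ for the neutron. By the pole approximation
we mean that \Eq{vertex} is used at every vertex, with free nucleon propagators
in between. The form factors are assumed to be analytic apart from the usual
time-like cut, and to decrease as $F_1\sim(q^2)^{-2}$ and
$F_2\sim(q^2)^{-3}$, up to logarithms \cite{LB}. No further approximation is
made at order $\alpha$.

The pair is produced by a photon with momentum $Q$ and polarisation $\epsilon$,
$\epsilon\cdot Q=0$. We write
\begin{equation}
s=Q^2=4\tau,\qquad \beta=\sqrt{1-1/\tau},\qquad L=\ln\frac{1+\beta}{1-\beta}.
\end{equation}
Capital letters $F_{1,2}$, $G_E=F_1+\tau F_2$ and $G_M=F_1+F_2$ denote the
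complex form factors at $s$. For a loop photon with momentum $k$ we use
\begin{equation}
x=-k^2=4\xi,\qquad f_i=F_i(-x),\qquad g=f_1+f_2,\qquad \omega=2\tau-1-\xi .
\end{equation}

The Born amplitude is $\bar u(p_1)Xv(p_2)$ with $X=\epsilon_\mu\Gamma^\mu(Q)$.
We identify $X$ with the pair $(F_1,F_2)$. It anticommutes with $\Qs$, and two
operations preserve its form:
\begin{equation}
JX\equiv\tfrac12\Qs X=(\tau F_2,F_1),\qquad
CX\equiv\gamma^\alpha X\gamma_\alpha=(-2F_1,0).
\end{equation}
Let $R_1=k+2p_1$, $R_2=k-2p_2$, $D_i=R_i\cdot k$,
$U_i^\alpha=D_i\gamma^\alpha-R_i^\alpha\ks$ and
$\Sigma^\alpha=\gamma^\alpha\ks-k^\alpha=k^\alpha-\ks\gamma^\alpha$.
The Dirac equation gives
\begin{equation}
\begin{split}
\bar u\,\Gamma^\alpha(-k)(\slashed p_1+\ks+1)
 &=\bar u\,(f_1R_1+g\Sigma+\tfrac12f_2U_1)^\alpha ,\\
(\ks-\slashed p_2+1)\Gamma^\alpha(k)\,v
 &=(f_1R_2-g\Sigma+\tfrac12f_2U_2)^\alpha\,v .
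\end{split}
\label{legs}
\end{equation}
From now on the spinors are implied. With a photon mass $\lambda\to0$ the vertex
diagram is
\begin{equation}
-\frac{\alpha}{4\pi}\int\frac{d^4k}{i\pi^2}\frac{N}{(x+\lambda^2)D_1D_2},\qquad
N=(f_1R_1+g\Sigma+\tfrac12f_2U_1)^\alpha X(f_1R_2-g\Sigma+\tfrac12f_2U_2)_\alpha .
\label{loop}
\end{equation}
The numerator is expanded with the help of $R_1\cdot R_2=D_1+D_2-4\omega$ and
\begin{equation}
\begin{aligned}
(\Sigma\cdot R_2)X&=2\ks(1+2J)X-(x+2D_1-D_2)X, &
\slashed R_2X&=\ks X+2(1-2J)X,\\
-X(\Sigma\cdot R_1)&=2[(1+2J)X]\ks-(x-D_1+2D_2)X,\quad &
X\slashed R_1&=X\ks+2(1-2J)X .
\end{aligned}
\end{equation}
Collecting the nine products one finds
\begin{equation}
N=aX+\{\ks,A\}+\ks B\ks-2(D_1+D_2)f_1f_2\,JX+D_2\,\ks Y+D_1Y\ks
+\tfrac14D_1D_2f_2^2\,CX ,
\label{num}
\end{equation}
where $a=-4(2\tau-1)f_1^2+xf_2^2$ and $Y=[\tfrac12gf_2(1-C)+f_2^2J]X$. The
vertices $A$ and $B$ have the same form as $X$, with components
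\begin{equation}
\begin{aligned}
A_1&=2(f_1^2+2\tau f_1f_2+\xi f_2^2)F_1+4\tau f_1gF_2,\quad &
B_1&=-(2g^2+2gf_2+\omega f_2^2)F_1-4\tau gf_2F_2,\\
A_2&=2(f_1^2+2\tau f_1f_2+\xi f_2^2)F_2+4f_1gF_1, &
B_2&=-(2gf_2+\omega f_2^2)F_2-4gf_2F_1 .
\end{aligned}
\end{equation}

The form factors in the loop depend only on $x$, so the other three integrations
can be done once and for all. We define $\av{O}$ by
$\int d^4k\,\phi(x)\,O/(i\pi^2)=\int_0^\infty dx\,\phi(x)\av{O}$. For time-like
$p$ the two poles of $1/(k^2+2k\cdot p)$ lie on opposite sides of $k^0=0$ in the
rest frame of $p$. The Wick rotation is thus allowed, and the angular
integration gives
\begin{equation}
\av{\frac1{k^2+2k\cdot p}}=\frac{x-\sqrt{x^2+4xp^2}}{2p^2},\qquad
\av{\frac1{(k^2+2k\cdot p)^2}}=\frac1{2p^2}\left[1-\sqrt{\frac{x}{x+4p^2}}\right].
\label{ang}
\end{equation}
Convenient variables are
\begin{equation}
y=\sqrt{\frac{x}{x+4}},\qquad b=\frac{2y}{1+y},\qquad \nu=\frac{2-b}{1-b},
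\qquad\text{with}\qquad x=\frac{b^2}{1-b},\qquad\frac{dx}{x}=\nu\,\frac{db}{b}.
\end{equation}
The variable $b$ is familiar from the space-like representation of the muon
anomaly \cite{LPR}.

Consider first $0<s<4$. A Feynman parameter combines $D_1$ and $D_2$ into the
second expression in \Eq{ang}, with $4p^2=4-s+su^2>0$ and $0<u<1$. The
substitution $u'=u\sqrt{x/(x+4p^2)}$ turns the term with the square root into
the other term, integrated over $0<u'<y$. Therefore
\begin{equation}
W\equiv\av{\frac1{D_1D_2}}=\int_y^1\frac{2\,du}{4-s+su^2-i0}
=\frac1{s\beta}\left[\ln\left|\frac{y+\beta}{y-\beta}\right|-L
+i\pi\theta(\beta-y)\right].
\label{W}
\end{equation}
The integral over $u$ is analytic in the upper half of the $s$ plane. It
provides the continuation to $s>4$, to which the last form refers, while $x$
stays real and positive.

The tensor integrals follow by the usual reduction \cite{PV}. With
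$\Delta=p_1-p_2$ one has $\Delta^2=4-s$, $2k\cdot Q=D_1-D_2$ and
$2k\cdot\Delta=D_1+D_2+2x$. Contraction with $p_i$, $Q$, $\Delta$ and the metric
yields
\begin{gather}
\av{1}=x,\qquad \av{\frac1{D_i}}=-b,\qquad
\av{\frac{k}{D_1}}=\frac{b^2}2p_1,\qquad \av{\frac{k}{D_2}}=-\frac{b^2}2p_2,
\qquad \av{\frac{k}{D_1D_2}}=-c\,\Delta,\qquad c=\frac{b-xW}{4-s},\nonumber\\
\av{\frac{k^\alpha k^\beta}{D_1D_2}}=-\frac{b^2}4\frac{Q^\alpha Q^\beta}{s}
+\Big(\frac{b^2}4-xc\Big)\frac{\Delta^\alpha\Delta^\beta}{4-s}
+\frac x2(c-W)\,g_\perp^{\alpha\beta},
\label{tens}
\end{gather}
where $g_\perp$ projects on the plane orthogonal to $Q$ and $\Delta$. We insert
this into \Eq{num} and use $\Qs X\Qs=-sX$ and
$\slashed\Delta X=X\slashed\Delta=2(1-J)X$. The electric and magnetic form
factors of $(1-J)X$ are $(1-\tau)F_1$ and $(1-\tau)F_2$. Those of
$\av{N/D_1D_2}$ are then
\begin{equation}
\begin{split}
n_E&=aWG_E-(b-xW)A_1+\tfrac12b^2B_1+x(W-2c)(B_1-\tau B_2)
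 +\tau\rho_1G_M+\rho_2G_E+\rho_3F_1,\\
n_M&=aWG_M-(b-xW)A_2+\tfrac12b^2B_2+xc\,(B_1-B_2)
 +\rho_1G_E+\rho_2G_M+\rho_3F_1,
\end{split}
\label{nEM}
\end{equation}
with $\rho_1=4bf_1f_2+b^2f_2^2$, $\rho_2=\tfrac12b^2gf_2$ and
$\rho_3=b^2gf_2-\tfrac12xf_2^2$.

The vertices in the self-energy do not depend on the nucleon momentum.
Differentiating the self-energy therefore inserts $\gamma^\mu$ at $Q=0$, as in
QED \cite{MT}. Hence the wave function renormalisation subtracts $n_0$, the
value of $n_E$ for $s=0$ and $F_1=1$. At this point $W=1/\nu$ and $c=bW/2$, so
that
\begin{equation}
n_0\frac{dx}x=\Big[\Big(\frac4b-4-2b-b\nu\Big)f_1^2
-\Big(6b+\frac32b\nu\Big)f_1f_2-\Big(3b+\frac38b^2\nu^2\Big)f_2^2\Big]db .
\label{n0}
\end{equation}
For $x\to0$ the difference $n_{E,M}-n_0G_{E,M}$ tends to $2Z^2\chi G_{E,M}$,
where $\chi=(1+\beta^2)(L-i\pi)/(2\beta)-1$. Separating this term we arrive at
the virtual correction
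\begin{equation}
\delta G_{E,M}=\frac\alpha\pi\left\{Z^2\chi\,G_{E,M}\ln\lambda
-\frac14\int_0^\infty\frac{dx}{x}
\Big[n_{E,M}-\big(n_0+2Z^2\chi\,\theta(1-x)\big)G_{E,M}\Big]\right\}.
\label{master}
\end{equation}

At large $x$ the functions $W$, $c$ and $b-xW$ are $O(1/x)$, and the square
bracket is $O(f_1^2+xf_2^2)$. The integral converges, and the Pauli coupling
requires no additional counterterm. The result is also independent of the gauge
parameter. Indeed, contraction of \Eq{legs} with $k_\alpha$ gives $f_1D_i$, so a
term $k^\alpha k^\beta$ in the photon propagator adds an $s$-independent
multiple of $X$, which the subtraction removes. Only space-like form factors
appear under the integral. Any fit, for example that of \cite{CKT}, can be
inserted without knowledge of its spectral function.

\Eq{master} can be tested in several ways. At $s=0$ it gives $\delta G_E=0$ and
\begin{equation}
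\delta\kappa=-\frac{\alpha}{4\pi}\int_0^1\!db\,\Big\{
Z\Big[4bg^2-4f_1^2+\frac{4bf_1f_2}{1-b}+\frac x2(4-b)f_2^2\Big]
+\kappa\Big[b(\nu+2)g^2+\frac{x\nu}8(4-b)f_2^2\Big]\Big\}.
\end{equation}
For a Dirac particle this is $\alpha/2\pi$. For the proton, with the dipole form
factors of \Eq{dip} below, it is $-3.4\times10^{-3}$, while Kaiser \cite{Kaiser}
found $-3.42\times10^{-3}$ with empirical form factors. Above threshold the
terms proportional to $W$, including those contained in $c$, describe on-shell
photon exchange. Their off-diagonal parts are
$-16\tau\hat x(1-\hat x)\Omega WG_M$ in $n_E$ and
$-8\hat x(1-\hat x)\Omega WG_E$ in $n_M$, with $\hat x=x/(s-4)$ and
$\Omega=f_1^2-2(\tau-1)f_1f_2-\xi f_2^2$. The ratio $2\tau$ of the coefficients
is the one required by time reversal, since the Born cross section $\sigma_0$ is
proportional to
\begin{equation}
{\cal G}=2\tau|G_M|^2+|G_E|^2 .
\end{equation}

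Unlike an overall factor, \Eq{master} changes the ratio of the form factors. For
$s\to\infty$ at fixed $G_{E,M}$ one has $F_1\to G_M$, $\tau F_2\to G_E-G_M$,
$sW=-L+O(1)$ and $c=O(1/s)$. The terms linear in $\tau$ cancel in \Eq{nEM}. Up
to bounded terms there remain $n_M=2Lf_1^2G_M$ and
$n_E=2Lf_1^2G_E-2xL(f_1f_2G_M+\frac14f_2^2G_E)$. Thus
\begin{equation}
\delta\Big(\frac{G_E}{G_M}\Big)=\frac{\alpha}{2\pi}\left[
L\int_0^\infty dx\,\Big(f_1f_2+\frac14f_2^2\,\frac{G_E}{G_M}\Big)+O(1)\right].
\end{equation}
For the dipole proton the integral is $0.50+0.18\,G_E/G_M$, so the logarithmic
term is of the order of a few per mille.

\section{\label{sec3}FSR corrections to $e^+e^-\to\bar NN(\gamma)$}

For the emission of a real photon with momentum $k$ we have $Q=p_1+p_2+k$. Let
$M$ be the invariant mass of the pair and
\begin{equation}
D=s-M^2,\qquad z_i=\frac{2k\cdot p_i}{D},\qquad z=z_1-z_2,\qquad
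\zeta=z_1z_2=\frac{1-z^2}4 .
\end{equation}
We use light-cone spinors (cf.\ \cite{LB}) based on the null vectors $K=k/D$ and
$\bar K=Q-sK$, for which $\{\Ks,\Kb\}=1$. Vectors transverse to both are printed
in bold face and have Euclidean products. A hat denotes their contraction with
$\gamma_\mu$. The nucleons have transverse momenta $\pm\bp$, with
$\bp^2=M^2\zeta-1$, and the real photon has the linear polarisation $\bet$.
\Eq{legs}, with $k\to-k$ on the antinucleon line, gives the gauge invariant
amplitude $e\,\bar u{\cal M}v$, where
\begin{equation}
{\cal M}=-\frac{2Z\,\bet\cdot\bp}{D\zeta}X+O_1X+XO_2,\qquad
O_{1,2}=\frac\kappa2\hat\eta
+\big[(Z+\kappa)\hat\eta\pm\kappa\,\bet\cdot\bp\big]\frac{\Ks}{z_{1,2}} .
\label{real}
\end{equation}

For any Dirac matrix $O$ we define $\red O$ by
$\Ks(\slashed p_1+1)O(\slashed p_2-1)\Ks=\zeta\red O\Ks$. It is a combination of
$1$, $\hat e_1$, $\hat e_2$ and $\hat e_1\hat e_2$, where $\mathbf e_{1,2}$ are
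transverse unit vectors. These four matrices multiply like the quaternion units.
From $(\slashed p_i\pm1)\Ks(\slashed p_i\pm1)=z_i(\slashed p_i\pm1)$ one obtains
\begin{equation}
\sum_{\rm spins}|\bar uOv|^2=2\zeta\,\|\red O\|^2 ,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm of the four complex coefficients. We
write
\begin{equation}
\Ks(\slashed p_1+1)=z_1(l_1\Ks\Kb+l_2\Ks),\qquad
(\slashed p_2-1)\Ks=z_2(r_1'\Kb\Ks+r_2\Ks),
\end{equation}
with $l_1=r_1=1$, $l_2=(1-\hat p)/z_1$ and $r_2=-(1+\hat p)/z_2$. The prime
reverses the sign of $\hat e_{1,2}$. By current conservation the longitudinal
polarisation of the virtual photon can be replaced with $-2\sqrt sK$. For
arbitrary $l_i$ and $r_i$ the longitudinal and transverse vertices are then
\begin{equation}
\begin{split}
\red{X_L}&=-2\sqrt s\,\big[F_1l_1r_1+\tfrac14F_2(l_2r_1-l_1r_2)\big],\\
\red{X_T}&=F_1(l_1\hat\epsilon r_2-l_2\hat\epsilon r_1)
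+\tfrac12F_2(l_2\hat\epsilon r_2-s\,l_1\hat\epsilon r_1).
\end{split}
\end{equation}
The factor $O_1$ replaces $(l_1,l_2)$ with
$\frac\kappa2\hat\eta(l_1,l_2)+Z(0,\hat\eta/z_1)$, and $O_2$ replaces
$(r_1,r_2)$ with $-\frac\kappa2(r_1,r_2)\hat\eta+Z(0,\hat\eta/z_2)$. The terms
proportional to $Z$ are derivatives with respect to $\bp$ at fixed $s$ and
$z_i$. With $q=-\zeta\red X$ the whole amplitude becomes
\begin{equation}
\zeta\red{\cal M}=Z\Big(\frac{2\,\bet\cdot\bp}{D\zeta}
+\bet\cdot\frac{\partial}{\partial\bp}\Big)q-\frac\kappa2[\hat\eta,q].
\label{low}
\end{equation}
This has the structure of the soft photon theorem \cite{Low}, but holds in the
pole approximation for any photon energy. Explicitly, with
$F_0=F_1+\frac12(1+s\zeta)F_2$,
\begin{equation}
\begin{split}
q_L&=\sqrt\tau\,[4\zeta F_1+F_2(1+z\hat p)],\\
q_T&=-zF_1\,\bep\cdot\bp+\tfrac12G_M[\hat\epsilon,\hat p]
+(F_0-\tfrac12F_2\bp^2)\hat\epsilon+F_2(\bep\cdot\bp)\hat p .
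\end{split}
\end{equation}
Let $P=|F_1|^2+\tau|F_2|^2$ and $\Phi=z^2P+|G_M|^2$. The sums over the three
polarisations of the virtual photon and over $i=1,2$ are
\begin{equation}
\begin{split}
T(\bp^2)\equiv\sum\|q\|^2&=\tau|4\zeta F_1+F_2|^2+2|F_0|^2+\Phi\bp^2
 +\tfrac12|F_2|^2\bp^4,\\
\sum\|\partial_iq\|^2&=2\Phi+4|F_2|^2\bp^2,\\
\sum\re(\partial_iq,[\hat e_i,q])&=-4\,\re G_M^*(F_0+F_2\bp^2),\\
\sum\|[\hat e_i,q]\|^2&=8|F_0|^2+8|G_M|^2\bp^2+|F_2|^2\bp^2(sz^2+2\bp^2).
\end{split}
\end{equation}
Moreover $\re(q,[\hat e_i,q])=0$, because the commutator generates a rotation.
The terms singular in $D$ add up to $4\bp^2(T+D\zeta T')/(D\zeta)^2$. They are
simplified with
\[
T+D\zeta T'+\tfrac12|F_2|^2(D\zeta)^2=T(s\zeta-1)=4\zeta{\cal G}.
\]
With $I=\re G_M^*F_2$ the result is
\begin{equation}
\sum|\bar u{\cal M}v|^2=\frac2\zeta\left[\frac{16Z^2\bp^2{\cal G}}{D^2\zeta}
+S_0+S_1\zeta+S_2\zeta^2\right],
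\label{sq}
\end{equation}
\begin{equation}
\begin{split}
S_0&=2Z^2(P+|G_M|^2-|F_2|^2)+2Z\kappa(2|G_M|^2-3I)
 -\kappa^2[2I+(\tau-1)|F_2|^2],\\
S_1&=2Z^2(M^2|F_2|^2-4P)+2Z\kappa(2M^2+s)I
 +\kappa^2[2M^2|G_M|^2+2sI+M^2(\tau-1)|F_2|^2],\\
S_2&=\tfrac12\kappa^2D^2|F_2|^2 .
\end{split}
\end{equation}
For $\kappa=F_2=0$ this is the emission from a muon pair. For $s=0$, $F_1=Z=1$
and $F_2=\kappa$, crossing with $D\zeta=-2/(1-\cos\theta_{\rm lab})$ reproduces
Powell's Compton cross section \cite{Powell}, including the $\kappa^4$ term.

The Born sum is $8{\cal G}$. The ratio of the three- and two-body phase spaces is
$D\,dM^2dz/(32\pi^2\beta s)$, with $|z|\le\beta_M=\sqrt{1-4/M^2}$. Integration
over $z$ gives the spectrum
\begin{equation}
\frac1{\sigma_0}\frac{d\sigma}{dM^2}=\frac{\alpha}{\pi\beta s}\left\{
2Z^2\frac{(M^2-2)L_M-M^2\beta_M}{D}
+\frac{D}{32{\cal G}}\Big[4L_MS_0+2\beta_MS_1
+\frac{\beta_M}3\Big(1+\frac2{M^2}\Big)S_2\Big]\right\},
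\label{spec}
\end{equation}
where $L_M=\ln[(1+\beta_M)/(1-\beta_M)]$. Photons with energy below a small $E_0$
in the rest frame of $Q$ contribute the standard soft factor \cite{tHV}
\begin{equation}
\Delta_{\rm soft}=\frac{\alpha Z^2}\pi\left\{2\,\re\chi\,\ln\frac{2E_0}\lambda
+\frac L\beta-\frac{1+\beta^2}{\beta}
\Big[{\rm Li}_2\Big(\frac{2\beta}{1+\beta}\Big)+\frac{L^2}4\Big]\right\}.
\end{equation}
The complete correction for events with $M>M_{\min}$ is
\begin{equation}
\frac\sigma{\sigma_0}=1+\frac2{\cal G}\re(2\tau G_M^*\delta G_M+G_E^*\delta G_E)
+\Delta_{\rm soft}
+\int_{M_{\min}^2}^{s-2\sqrt sE_0}\frac{dM^2}{\sigma_0}\frac{d\sigma}{dM^2},
\label{total}
\end{equation}
in which $\ln\lambda$ and $\ln E_0$ cancel. After integration at fixed $Q$ and
$M$ the hadronic tensor is proportional to $Q^\mu Q^\nu-sg^{\mu\nu}$. Hence
\Eq{total} applies to a scan, and also to the radiative return cross section at
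fixed $Q$, with the tagging photon emitted from the leptons. For angular cuts on
the nucleons one has to use Eqs.~(\ref{master}) and (\ref{real}) directly.
Initial-final state interference and two-photon annihilation form a separate
class of corrections and are not considered.

We now turn to the threshold. We assume that $F_{1,2}$ are continuous there,
with $G\equiv G_E(4)=G_M(4)\ne0$. The last two terms of \Eq{total} vanish as
$\beta^2\ln\beta$. In $n_{E,M}$ we separate the term
$-4(2\tau-1)Z^2WG_{E,M}$. Interchanging the integrations over $x$ and $u$ gives
\begin{equation}
\re\int_0^\infty\frac{W\,dx}{x+\lambda^2}
=\frac2s\,{\rm P}\!\!\int_0^1\frac{du}{u^2-\beta^2}
\ln\frac{4u^2}{\lambda^2(1-u^2)}
=\frac{\pi^2}{4\beta}-1+\ln\lambda+O(\beta).
\label{coul}
\end{equation}
Here we used ${\rm P}\!\int_0^\infty du\,\ln u^2/(u^2-\beta^2)=\pi^2/2\beta$ and
$\int_0^1du\,\ln(1-u^2)/u^2=-\ln4$. Multiplied by $Z^2\alpha/\pi$, \Eq{coul} is
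the contribution of this term to $\re(\delta G/G)$. The imaginary part is a
common phase.

In the remainder of $n_{E,M}$ the limit $\beta\to0$ can be taken under the
integral. For $y<2\beta$, \Eq{W} bounds the remainder by a constant times
$y\,(1+|\ln|1-y/\beta||)$. Since $dx/x\simeq2\,dy/y$, this region contributes
$O(\beta)$. For $y>2\beta$ both $W$ and
\[
c=\frac x2\int_y^1\frac{(1-u^2)\,du}{u^2(4-s+su^2)}
\]
are bounded by fixed multiples of their threshold values, so dominated
convergence applies. These values are given by $xW=b$ and $xc=b(2+b)/6$. With
them \Eq{nEM} becomes
\begin{equation}
\begin{split}
n_E=n_M={}&\Big\{-\Big[4W+\frac{b(2+b)}3\Big]f_1^2+\frac56b(4-b)f_1f_2
+\Big[\frac{b(2+b)}3+\frac\xi6(b^2+2b-12)\Big]f_2^2\Big\}G\\
&+\Big\{\frac{b(2+b)}3f_1^2+\frac\xi6\,b(8+b)f_2^2\Big\}F_2 .
\end{split}
\end{equation}
We remove the term treated in \Eq{coul}, using
$4W\,dx/x=(8/b^2-4/b)\,db$, and subtract \Eq{n0}. The only infrared singular
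piece left in the coefficient of $G$ is $-4Z^2\,db/b$. With the regulator
$x/(x+\lambda^2)$ it cancels the $\ln\lambda$ of \Eq{coul}. Up to terms which
vanish with $\beta$, the cross section at order $\alpha$ is therefore
\begin{equation}
\frac\sigma{\sigma_0}=1+Z^2\frac{\pi\alpha}{2\beta}
+\frac{2\alpha}\pi\Big[H+H'\,\re\frac{F_2}{G}\Big],
\label{thr}
\end{equation}
with the sum rules
\begin{align}
H&=-2Z^2-\int_0^1\!db\,\Big\{\Big[\frac2{b^2}-\frac23(1+b)\Big](Z^2-f_1^2)
+\Big[\frac{5+b}6\nu+\frac{3b}2\Big]f_1f_2
+\Big[\frac{4-b+2b^2}{24}\nu+\frac{3b}4\Big]f_2^2\Big\},\label{H}\\
H'&=-\int_0^1\!db\,\nu\Big[\frac{2+b}{12}f_1^2+\frac{8+b}{96}\,xf_2^2\Big].
\end{align}

For a Dirac particle $H=-2$ and $F_2=0$, which reproduces the known term
$-4\alpha/\pi$ (see \cite{Hoang}). All three weights in \Eq{H} are positive.
Thus $H\le-2$ for any proton form factors with $0\le f_1\le1$ and $f_2\ge0$, and
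the integral over any measured range of $x$ sharpens this bound. For a heavy
particle of fixed size the weight $2/b^2$ dominates, and $2\alpha H/\pi$ tends to
$-\alpha m_N\langle r\rangle_{(2)}$. Here $\langle r\rangle_{(2)}$ is the first
moment of the charge distribution folded with itself, as in Zemach's
non-relativistic correction \cite{Zemach}.

To see the size of the effect we take, in the space-like region,
\begin{equation}
G_E=ZG_D,\qquad G_M=(Z+\kappa)G_D,\qquad
G_D=\Big(1+\frac{5x}4\Big)^{-2}=\Big(\frac{1-y^2}{1+4y^2}\Big)^2 .
\label{dip}
\end{equation}
The squared dipole mass is $\Lambda^2=\frac45m_N^2=0.70$~GeV$^2$. Then
$f_1=(Z+\kappa y^2)G_D$ and $f_2=\kappa(1-y^2)G_D$, and the integrands are
rational in $y$:
\begin{align}
H={}&-40Z^2\int_0^1\frac{(1-y^2)^3\,dy}{(1+4y^2)^5}
-\int_0^1\frac{2G_D^2\,dy}{3(1+y)^3}\Big[2(1+3y)Z^2+2(1+6y+y^2)Z\kappa\nonumber\\
&\hspace{6.2cm}+(1+6y+5y^2+6y^3+2y^4)\kappa^2\Big]\nonumber\\
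={}&-8.05\,Z^2-0.335\,Z\kappa-0.179\,\kappa^2,\\
H'={}&-0.141\,Z^2-0.009\,Z\kappa-0.007\,\kappa^2 .
\end{align}
For the proton ($\kappa=1.793$) this gives $H=-9.2$ and $H'=-0.18$. For the
neutron ($\kappa=-1.913$) it gives $H=-0.66$ and $H'=-0.03$.

\begin{table}[h]
\begin{tabular}{|l|c|}
\hline
Treatment & $\sigma/\sigma_0-1-Z^2\pi\alpha/2\beta$\\
\hline
$\bar pp$, Coulomb factor only \cite{BaBar,BES} & $0$\\
$\bar pp$, point-like Dirac particle & $-4\alpha/\pi=-0.93\%$\\
$\bar pp$, ansatz of \cite{CKT} & $-\pi\alpha/2=-1.15\%$\\
$\bar pp$, \Eq{thr} & $[-4.3-0.08\,\re(F_2/G)]\,\%$\\
$\bar nn$, \Eq{thr} & $[-0.30-0.01\,\re(F_2/G)]\,\%$\\
\hline
\end{tabular}
\caption{\label{tab}{\it The constant term of the $O(\alpha)$ FSR correction at
threshold. The last two lines use the dipole form factors of \Eq{dip}.}}
\end{table}

The results are compared with the earlier treatments in Table~\ref{tab}. The
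time-like form factors enter only through the small coefficient $H'$. For
$|F_2/G|$ of order one the proton constant differs from that of \cite{CKT} by
about $3\%$, three times the accuracy estimated there. \Eq{thr} is useful for
$\pi\alpha\ll\beta\ll\Lambda/2m_N$. At larger velocities \Eq{total} should be
used. At smaller ones the Coulomb terms have to be summed, and the usual
prescription \cite{Hoang} is to multiply the Sommerfeld factor by one plus the
constant term.

These numbers are the nucleon pole contribution, not the full QCD result.
Inelastic intermediate states such as the $\Delta(1232)$ are missing. So is
strong rescattering which follows the photon exchange. Rescattering is known to
modify Coulomb corrections \cite{Dub} and is important for $\bar pp$ near
threshold \cite{Haid}. We have no bound on these terms, and they may be
comparable with the pole contribution. A one percent accuracy of the point-like
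model would, however, require them to cancel most of the difference found above.

\section{Conclusions}

We have calculated the $O(\alpha)$ final state corrections to proton and neutron
pair production in the pole approximation, with both form factors at all
vertices. The virtual correction, \Eq{master}, is ultraviolet finite and
contains no parameters beyond the form factors. Together with the spectrum in
\Eq{spec} it supplies the terms left out in \cite{CKT}, in a form suitable for an
event generator. At threshold the correction reduces to the sum rule in \Eq{H}.
For the proton its constant term is about $-4\%$, more than four times the
point-like value. The inelastic and rescattering contributions remain to be
calculated.

\end{document}
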